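\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{com}[thm]{Comments}
\newtheorem{nota}[thm]{Notation}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Ca}{\mathcal C}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Mult}{Mult}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\clos}{clos}

\begin{document}

\title[Porosity and the hidden spectrum]{Porosity and the hidden spectrum\\ of Fourier multipliers for weighted $L^2$ spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Spectral Localization Property (absence of ``hidden spectrum'') for Fourier multipliers of $L^2(\T,w)$, where $w=\dist(\cdot,E)^\alpha$ has infinitely many singularities. If $E$ is porous, a multiplier for the exponent $\alpha$ has no hidden spectrum for any smaller positive exponent, and its resolvent satisfies a weak type inequality for $\alpha$ itself. Porosity is necessary and sufficient for this to hold on all closed subsets of $E$. The loss in the exponent can be removed for lacunary sequences, but not in general: for the middle-thirds Cantor set and every $\alpha\ne0$ in the Muckenhoupt range, there is an arbitrarily small nonnegative multiplier, tending to zero, whose spectral radius is at least $1$. Its hidden spectrum is purely continuous.
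\end{abstract}

\maketitle

\section{Introduction: spectral localization\\ and infinite sets of singularities}

Let $\T=\R/\Z$ and $e_\xi(x)=e^{2\pi i\xi x}$, and let $w\in L^1(\T)$ be a weight. A sequence $\lambda=(\lambda_n)_{n\in\Z}$ belongs to the algebra $\Mult(L^2(w))$ if $T_\lambda e_n=\lambda_ne_n$ defines a bounded operator on $L^2(w)$. The spectrum of $T_\lambda$ contains $\clos\{\lambda_n\}$, and the remaining part is called the \emph{hidden spectrum}. The weight has the \emph{Spectral Localization Property} (SLP) if no multiplier has hidden spectrum. Equivalently, $1/\lambda$ is a multiplier whenever $\lambda$ is a multiplier and $\inf|\lambda_n|>0$.

Nikolski \cite{Nik2009} introduced this property and showed that it fails for a Muckenhoupt weight with singularities along an orbit of an irrational rotation. Nikolski and Verbitsky \cite{NV2017} proved the SLP for L\'evy-Khinchin-Schoenberg weights, such as $|x|^\alpha$, and for certain finite products of power weights. They also traced the hidden spectrum, in a discrete model of Nikolski's example, to a holomorphic extension of the symbol. Their positive results concern finitely many singularities, while in the counterexample the singularities are dense. This leaves the question:
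\begin{center}
\emph{which infinite sets of singularities produce hidden spectrum, and why?}
\end{center}

We consider it for the weights $d_E^\alpha$, where $0<\alpha<1$, $E\ne\emptyset$ is a closed null set, and $d_E=\dist(\cdot,E)$. The set $E$ is \emph{porous} if, for some $\kappa>0$, every closed arc $I$ contains a point at which $d_E\ge\kappa|I|$. This is equivalent to $\dim_AE<1$, where $\dim_A$ is the Assouad dimension, and to the absence of arbitrarily long approximate arithmetic progressions in $E$ \cite{FY2018}. For porous $E$, one has $d_E^{\pm\alpha}\in(A_2)$ exactly when $\alpha<1-\dim_AE$ \cite{DILTV2019}. Our results are as follows.

\begin{itemize}
\item[--] If $E$ is porous, then no multiplier of $L^2(d_E^\alpha)$ has hidden spectrum on $L^2(d_E^\beta)$, $0<\beta<\alpha$. The inverses satisfy polynomial norm estimates, and a weak type estimate holds at the \emph{critical exponent} $\beta=\alpha$ (Theorem~\ref{porous}).
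\item[--] This property, required of all closed subsets of $E$, \emph{characterizes} porous sets (Corollary~\ref{iff}).
\item[--] For lacunary sequences, such as $\{0\}\cup\{2^{-k}\}_{k\ge2}$, the full SLP holds (Theorem~\ref{lac}).
\item[--] For the middle-thirds Cantor set, the SLP \emph{fails} at every exponent $0<\alpha<1-\log2/\log3$ (Theorem~\ref{cantor}). Thus the restriction $\beta<\alpha$ cannot be dropped.
\end{itemize}

So hidden spectrum has two different sources. One is translation along a progression of singularities, and porosity is the condition that excludes it. The other involves very many scales at once and appears only at the critical exponent. It produces no Fredholm points, in contrast with \cite[Theorem 5.13]{NV2017}.

There is an analogy with $L^p(\T)$, $1<p<2$. A multiplier tending to zero may have hidden spectrum on $L^p$ (Zafran \cite{Zaf1976}), although by interpolation it has none on $L^q$ for $p<q\le2$; see also \cite{Sar1980}. In Theorem~\ref{porous} no decay of $\lambda$ is assumed, and interpolation alone cannot give the result, by Theorem~\ref{nonporous}. For a failure of inverse closedness in a space of holomorphic functions, see \cite{AHMR2017}.

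Section~\ref{s2} collects the operations on multipliers that we use. Section~\ref{s3} contains the positive results, Section~\ref{s4} the necessity of porosity, and Section~\ref{s5} the construction for the Cantor set. We do not determine exactly which porous sets have the SLP at the critical exponent.

\section{Cutting and gluing of multipliers}\label{s2}

We write $d=d_E$ and $\|f\|_\alpha^2=\int_\T|f|^2d^\alpha$, so that $\|\cdot\|_0$ is the unweighted norm. One always has $\sup|\lambda_n|\le\|T_\lambda\|$. By interpolation with change of measure, a multiplier of $L^2(w)$ is therefore a multiplier of $L^2(w^t)$, $0\le t\le1$. If $w^{\pm1}\in L^1$, the adjoint of $T_\lambda$ on $L^2(w)$, for the unweighted pairing, is $T_{\bar\lambda}$ on $L^2(1/w)$.

Multiplication by $e_\eta$ is unitary on every $L^2(w)$, and $e_\eta T_\lambda e_{-\eta}$ has the symbol $\lambda(\cdot-\eta)$. For $T=T_\lambda$ and $\hat\psi\in l^1$ put
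\begin{equation}\label{cut}
T^\psi=\sum_{\eta\in\Z}\hat\psi(\eta)\,e_\eta Te_{-\eta}.
\end{equation}
The convolution kernel of $T^\psi$ is that of $T$ multiplied by $\psi$. Hence $\supp T^\psi f\subset\supp f+\supp\psi$. Also, $\|T^\psi\|\le\|\hat\psi\|_{l^1}\|T\|$ on every $L^2(w)$.

\begin{lem}\label{glue}
Let $w^{\pm1}\in L^1$, and let $T_k$ be multipliers with finitely supported symbols $\lambda^{(k)}$, uniformly bounded on $L^2(w)$. If the integers $n_k$ increase fast enough, then the terms of $\lambda=\sum_k\lambda^{(k)}(\cdot-n_k)$ have disjoint supports, $\lambda\in\Mult(L^2(w))$, and $\|T_\lambda^j\|\ge\limsup_k\|T_k^j\|$ for all $j\ge1$.
\end{lem}

\begin{proof}
Put $S_k=e_{n_k}T_ke_{-n_k}$. The $T_k$ have finite rank, and $e_n\to0$ in the weak operator topology. So we can arrange that $\|S_k^*S_l\|+\|S_kS_l^*\|\le4^{-k}$ for $l<k$, with adjoints taken in $L^2(w)$. By the Cotlar--Stein lemma \cite[Ch.~VII]{Ste1993}, $\sum S_k$ converges strongly. Finally, $T_\lambda^j=\sum_lS_l^j$, and thus
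$\|S_k^j\|\,\|T_\lambda^j\|\ge\|S_k^{*j}T_\lambda^j\|\ge\|S_k^j\|^2-o(1)$.
\end{proof}

\section{Weights with a porous set of singularities}\label{s3}

For $w=|x|^\alpha$, the SLP is deduced in \cite{NV2017} from an embedding theorem for the differences $\lambda_n-\lambda_{n-\eta}$. For porous sets we estimate a high \emph{power} of these differences. The reason is that repeating one jump sufficiently often must lead away from $E$.

\begin{lem}\label{prog}
Let $E$ be porous. There are integers $q,N\ge1$ such that for all $x,h\in\T$ some $n\in\{0,\dots,N\}$ satisfies
$$d(x+nh)\ge\rho(h)/4,\qquad\text{where }\rho(h)=\dist(h,q^{-1}\Z).$$
If $E\subset[0,1/4]$, one can take $q=1$.
\end{lem}

\begin{proof}
Let $L=\lceil2/\kappa\rceil$, $q=L!$ and $N=L^2$. By Dirichlet's theorem, $s=\dist(ph,\Z)\le1/L$ for some $1\le p\le L$, and $s\ge\rho(h)$. The points $x+nph$, $0\le n\le L$, are spaced by $s$ along an arc of length $Ls$. This arc contains a point with $d\ge2s$, so one of them has $d\ge s$.

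Let $E\subset[0,1/4]$ and $|h|\le1/2$. If $|h|\le1/L$, take $p=1$. Otherwise the progression goes around the circle and meets $[3/8,7/8]$, where $d\ge1/8$.
\end{proof}

For $f\in L^2(\T)$ and $m\ge0$ put
$$\Omega_m(f)=\max\big\{\|(\lambda-\lambda(\cdot-\eta))^N\hat f\|_{l^2}:\ \eta\in q\Z,\ |\eta|\le2^m\big\}.$$

\begin{lem}\label{osc}
If $E$ is porous and $T=T_\lambda$ has norm at most $1$ on $L^2(d^\alpha)$, then $\Omega_m(f)\le C2^{m\alpha/2}\|f\|_\alpha$.
\end{lem}

\begin{proof}
Take a smooth Whitney partition of unity $(\varphi_I)$ on $\T\setminus q^{-1}\Z$. The arcs $I$ have bounded overlap, centers $h_I$, and lengths $c\rho_I\le|I|\le\rho_I/(4N)$, where $\rho_I=\rho(h_I)$. Each dyadic range of $\rho_I$ contains a bounded number of them. Call $\psi$ a \emph{bump on $I$} if $\supp\psi\subset I$ and $|\psi^{(j)}|\le\rho_I^{-j}$ for $0\le j\le3$. Then $\|\hat\psi\|_{l^1}\le C$, and $\varphi_I$ is a bounded multiple of a bump.

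Let $S=T^\psi$, with $\psi$ a bump on $I$. By Lemma~\ref{prog} we can split $f$ into disjointly supported pieces $f_0,\dots,f_N$ such that $d(x+nh_I)\ge\rho_I/4$ on $\supp f_n$. Then $S^nf_n$ is supported in $\{d\ge\rho_I/8\}$. Use the weighted bound for $S^n$ and the unweighted bound for $S^{N-n}$. This gives
\begin{equation}\label{jump}
\|S^Nf\|_0\le C\sum_n\|S^nf_n\|_0\le C\rho_I^{-\alpha/2}\|f\|_\alpha .
\end{equation}

Let $\eta\in q\Z$, $|\eta|\le2^m$. If $2^m\rho_I\le1$, then $(1-e_\eta)\varphi_I$ is $C2^m\rho_I$ times a bump. So the series
$$T-e_\eta Te_{-\eta}=\sum_IT^{(1-e_\eta)\varphi_I}$$
converges in norm. We write its remaining terms as $T^{\varphi_I}-e_\eta T^{\varphi_I}e_{-\eta}$. The triangle inequality for the symbols in $l^{2N}(\Z,|\hat f|^2)$ yields
\begin{equation}\label{mink}
\Omega_m(f)^{1/N}\le C\sum_I\min(1,2^m\rho_I)\sup_{\psi,\ |\eta|\le2^m}\|(T^\psi)^Ne_\eta f\|_0^{1/N},
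\end{equation}
where $\psi$ runs over the bumps on $I$. Insert \eqref{jump} and sum the two geometric series.
\end{proof}

The next lemma holds for any closed set $E$ and any positive integers $q,N$. Its idea is that, on a window of frequencies, $1/\lambda$ is a polynomial in $\lambda$ up to an error measured by $\Omega_m$.

\begin{lem}\label{local}
Let $\delta\le|\lambda_n|\le1$ for all $n$, and $T=T_\lambda$. Then
\begin{equation}\label{loc}
\|1_{\{d\ge2^{-m}\}}T^{-1}f\|_0\le\frac C{\delta^{qN+1}}\Big(\sum_{k=0}^{qN-1}\|1_{\{d\ge2^{-m-1}\}}T^kf\|_0+\sum_{j\ge0}2^{-j}\Omega_{m+j}(f)\Big).
\end{equation}
\end{lem}

\begin{proof}
Let $R=2^m$. Choose a smooth $a$ with $1_{\{d\ge1/R\}}\le a\le1_{\{d\ge1/(2R)\}}$ and $|a''|\le CR^2$. Let $\Pi_i$ be the Fourier projection onto $J_i=\Z\cap[iR,(i+1)R)$. For $|l|\ge2$, the operator $\Pi_ia\Pi_{i+l}$ is unchanged if we subtract from $a$ a trigonometric polynomial of degree $(|l|-1)R$. By Jackson's theorem, $\|\Pi_ia\Pi_{i+l}\|\le C(1+|l|)^{-2}$ on $L^2$.

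For $\xi\in\Z$ put $p_\xi(z)=\prod_{j=0}^{q-1}(1-z/\lambda_{\xi+j})^N$. In the identity
$$\frac1z=\frac{1-p_\xi(z)}z+\frac{p_\xi(z)}z$$
the first term is a polynomial of degree less than $qN$, with coefficients $O(\delta^{-qN})$. Hence, for all $i$ and $\xi$,
$$\|\Pi_iaT^{-1}f\|_0\le\frac C{\delta^{qN}}\sum_{k<qN}\|\Pi_iaT^kf\|_0+\frac C\delta\sum_{l\in\Z}\frac{\|p_\xi(\lambda)\hat f\|_{l^2(J_{i+l})}}{(1+|l|)^2}.$$
Take the quadratic mean over $\xi\in J_i$, and then the $l^2$ norm in $i$. The first sum gives the first term of \eqref{loc}. In the second sum, for fixed $l$,
$$\frac1R\sum_i\sum_{\xi\in J_i}\|p_\xi(\lambda)\hat f\|^2_{l^2(J_{i+l})}\le\frac1R\sum_{|t-lR|<R}\ \sum_n|p_{n-t}(\lambda_n)\hat f(n)|^2 .$$
Given $t$, choose $0\le j<q$ with $\eta=t-j\in q\Z$. Then $|p_{n-t}(\lambda_n)|\le C\delta^{-qN}|\lambda_n-\lambda_{n-\eta}|^N$ and $|\eta|\le(1+|l|+q)R$. Summing over dyadic ranges of $l$ completes the proof.
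\end{proof}

\begin{thm}\label{porous}
Let $E$ be porous and $0<\alpha<1$. Suppose that $T_\lambda$ has norm at most $1$ on $L^2(d^\alpha)$ and that $\inf|\lambda_n|\ge\delta>0$. Then the following hold, with $M$ depending only on the porosity constant $\kappa$.

\noindent{\bf(1)} $\displaystyle\sup_{r>0}r^{\alpha/2}\|1_{\{d\ge r\}}T_{1/\lambda}f\|_0\le C(\kappa,\alpha)\,\delta^{-M}\|f\|_\alpha$ for all $f\in L^2(\T)$.

\noindent{\bf(2)} For $0<\beta<\alpha$, the norm of $T_{1/\lambda}$ on $L^2(d^\beta)$ is at most $C(\kappa,\alpha,\beta)\,\delta^{-M}$.

\noindent{\bf(3)} On $L^2(d^\alpha)$, the operator $T_\lambda$ is injective and has dense range.

Consequently, a multiplier of $L^2(d^\alpha)$ has no hidden spectrum on $L^2(d^\beta)$, and its hidden spectrum on $L^2(d^\alpha)$ is purely continuous.
\end{thm}

\begin{proof}
Statement (1), with $M=qN+1$, follows from Lemmas~\ref{osc} and~\ref{local}, since $\|1_{\{d\ge r\}}T_\lambda^kf\|_0\le r^{-\alpha/2}\|f\|_\alpha$.

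Let $P_m$ be multiplication by the indicator of $\{2^{-m-1}<d\le2^{-m}\}$. By (1) and the trivial bound, $P_mT_{1/\lambda}P_l$ has norm at most $C\delta^{-M}\min(1,2^{(m-l)\alpha/2})$ on $L^2$. Passing to $L^2(d^\beta)$ multiplies this by at most $C2^{(l-m)\beta/2}$. The result decays geometrically in $|m-l|$, which proves (2).

By (1), $T_{1/\lambda}$ extends to a continuous map from $L^2(d^\alpha)$ to $L^2_{\rm loc}(\T\setminus E)$, and this map is a left inverse of $T_\lambda$. The range of $T_\lambda$ contains all trigonometric polynomials. This proves (3). For the last assertion, apply (2) and (3) to multiples of $\lambda-z$.
\end{proof}

\begin{thm}\label{lac}
Let $0\in E\subset[0,1/4]$, and suppose that the number of points of $E$ in $(2^{-k-1},2^{-k}]$ is bounded in $k$. Then $d_E^\alpha$ has the SLP for $0<\alpha<1$.
\end{thm}

\begin{proof}
The set $E$ is porous, and we take $q=1$. Let $T=T_\lambda$ be as in Theorem~\ref{porous}. We use \eqref{mink} and \eqref{loc} with $N+1$ in place of $N$. Since $\|f\|_\alpha^2\approx\sum_m2^{-m\alpha}\|1_{\{d\ge2^{-m}\}}f\|_0^2$, by \eqref{loc} it suffices to show that $\sum_m2^{-m\alpha}\Omega_m(f)^2\le C\|f\|_\alpha^2$. By \eqref{mink} and Minkowski's inequality in $l^{2N+2}$, this follows from
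\begin{equation}\label{sq}
\sum_j2^{-j\alpha}\|S_j^{N+1}e_{\eta_j}f\|_0^2\le C(1+t)\|f\|_\alpha^2 .
\end{equation}
Here $t\ge0$, $|\eta_j|\le2^{j+t}$, and $S_j=T^{\psi_j}$, where $\psi_j$ is any bump on an arc with $2^{-j-1}<\rho_I\le2^{-j}$.

By \eqref{jump} we may discard finitely many $j$. So we may replace $T$ by $T^\varphi$, where $\varphi$ is smooth, has small support, and equals $1$ near $0$. Since $E$ has an isolated point, the new $T$ is also bounded on $L^2(|x|^\alpha)$. By \cite[Theorem 3.4 and Example 3.7(2)]{NV2017}, its symbol satisfies
$$\sum_{\eta\ne0}|\eta|^{-1-\alpha}\|(\lambda-\lambda(\cdot-\eta))\hat g\|_{l^2}^2\le C\int|g|^2|x|^\alpha .$$
We have $\sum_\eta\hat\psi_j(\eta)=0$ and $|\hat\psi_j(\eta)|\le C2^{-j}(1+2^{-j}|\eta|)^{-3}$. So \eqref{cut} and the Cauchy--Schwarz inequality give
\begin{equation}\label{one}
\sum_j2^{-j\alpha}\|S_jg\|_0^2\le C\int|g|^2|x|^\alpha .
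\end{equation}
In particular, $2^{-j\alpha}\|S_jg\|_0^2\le C\int|g|^2\min(|x|,2^{-j})^\alpha$. Applying this to $(e_{\eta_j}-1)g$, we see that \eqref{one} holds for $S_je_{\eta_j}$ with the constant $C(1+t)$.

Let $f_k$ be the part of $f$ on $\{2^{-k-1}<|x|\le2^{-k}\}$. On this set, $d$ is the distance to one of a bounded number of points. By translation,
$\sum_j2^{-j\alpha}\|S_je_{\eta_j}f_k\|_0^2\le C(1+t)\|f_k\|_\alpha^2$.
For fixed $j$, the supports of $S_je_{\eta_j}f_k$, $k\le j+5$, have bounded overlap. Thus we may replace $f$ in the $j$-th term of \eqref{sq} by $f^j=\sum_{k>j+5}f_k$. Moreover, $\sum_j\|(e_{\eta_j}-1)f^j\|_\alpha^2\le C(1+t)\|f\|_\alpha^2$. In view of \eqref{jump}, it remains to prove that $\sum_j\|S_jf^j\|_\alpha^2\le C\|f\|_\alpha^2$.

By \eqref{cut}, $\|S_jf^j-\psi_jTf^j\|_\alpha\le C2^j\|xf^j\|_\alpha$, which is square summable in $j$. Next, $\psi_jTf^j=\psi_jTf-\sum_{k\le j+5}\psi_jTf_k$. The first term and the terms with $|k-j|\le5$ are square summable as well. For $k<j-5$, only the part of the kernel on $|h|\approx2^{-k}$ contributes to $\psi_jTf_k$. So \eqref{one} gives
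$\|\psi_jTf_k\|_\alpha\le C2^{(k-j)\alpha/2}\|f_k\|_\alpha$, and Young's inequality finishes the proof.
\end{proof}

\section{Necessity of porosity}\label{s4}

\begin{thm}\label{nonporous}
Every closed non-porous set $E$ contains a countable closed set $F$ with the following property. For each $0<\alpha<1$ we have $d_F^{-\alpha}\in L^1$, and there is $\lambda\in\Mult(L^2(d_F^\alpha))$ with $\sup|\lambda_n|\le1$ whose spectral radius on $L^2(d_F^\beta)$ is at least $2^{\beta/2}$ for all $0<\beta\le\alpha$.
\end{thm}

\begin{proof}
1. For every $\eps>0$ there are arbitrarily short arcs $I$ on which $d_E\le\eps|I|$. By compactness, there is $x_0\in E$ such that each neighborhood of $x_0$ contains such arcs for every $\eps$. We choose inductively arcs $I_k=y_k+t_k[0,k]$ on which $d_E\le2^{-k}t_k/10$. Let $F_k$ consist of a point of $E$ nearest to each of the points
$$y_k+t_k\log_2i,\qquad1\le i\le2^k.$$
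Thus the gaps of $F_k$ near $y_k+t_ku$ are comparable to $t_k2^{-u}$. We require that $I_k\cup F_k$ lie within distance $s_k$ of $x_0$. Here $s_k\le4^{-k^2}t_{k-1}^k$, with $t_0=1/100$, and $2s_k$ is less than all gaps of $F_k'=\{x_0\}\cup F_1\cup\dots\cup F_{k-1}$. Put $F=\{x_0\}\cup\bigcup F_k$ and $W=d_F^{-\alpha}$.

Let $g_l$ be the restriction of $d_{F_l}^{-\alpha}$ to $\{|x-x_0|\le2s_l\}$. Then $\|g_l\|_{L^1}\le C2^ls_l^{1-\alpha}$. Hence, for large $k$,
$$W\le d_{F_k}^{-\alpha}+2d_{F_k'}^{-\alpha}+\sum_{l>k}g_l,\qquad\sum_{l>k}\|g_l\|_{L^1}\le Ct_k .$$
In particular, $W\in L^1$.

2. We average the three terms over $[x+t_k,x+2t_k]$. The last mean is bounded. The second is at most $C(t_k+d_{F_k'}(x))^{-\alpha}$. The first is at most $C(t_k2^{-u})^{-\alpha}$ if $x=y_k+t_ku\in I_k$, and at most $C(t_k+\dist(x,I_k))^{-\alpha}$ if $x\notin I_k$. So all three means are at most $CW(x)$. By Jensen's inequality, the operators
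$$A_kf(x)=\frac1{t_k}\int_{t_k}^{2t_k}f(x-h)\,dh$$
are uniformly bounded on $L^2(W)$.

Let $f$ be the indicator of $y_k+t_k[0,1]$. The same estimates give $\int|f|^2d_F^{-\beta}\le Ct_k^{1-\beta}$. The function $A_k^jf$ has integral $t_k$ and is supported in $y_k+t_k[j,2j+1]$. There $d_F\le Ct_k2^{-j}$, provided $k>2j$. Therefore, on $L^2(d_F^{-\beta})$,
\begin{equation}\label{grow}
\liminf_k\|A_k^j\|\ge c\,2^{j\beta/2}(j+1)^{-1/2}.
\end{equation}

3. Replace the kernel of $A_k$ by a Fej\'er mean of high order. By dominated convergence, the change has Hilbert--Schmidt norm less than $1/k$ on all $L^2(d_F^{-\beta})$, $0\le\beta\le\alpha$. So \eqref{grow} persists, and the symbols are now finitely supported and bounded by $1$. Apply Lemma~\ref{glue} on $L^2(W)$, repeating each $A_k$ infinitely often and letting the gaps between the supports tend to infinity. The symbol of each $A_k$ is then a pointwise limit of translates of $\lambda$. Hence $\|T_\lambda^j\|\ge\|A_k^j\|$ on every $L^2(d_F^{-\beta})$. By \eqref{grow} and duality, $\bar\lambda$ is the required multiplier.
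\end{proof}

Subsets of porous sets are porous. So Theorems~\ref{porous} and~\ref{nonporous} give the following criterion.

\begin{cor}\label{iff}
Let $0<\beta<\alpha<1$. A closed null set $E$ is porous if and only if, for every closed $F\subset E$, $F\ne\emptyset$, and every $\lambda\in\Mult(L^2(d_F^\alpha))$, the spectrum of $T_\lambda$ on $L^2(d_F^\beta)$ equals $\clos\{\lambda_n\}$.
\end{cor}

\section{The Cantor weight: hidden spectrum at the critical exponent}\label{s5}

Let $\Ca=\{\sum_{j\ge1}\epsilon_j3^{-j}:\epsilon_j\in\{0,1\}\}$ be the middle-thirds Cantor set of $[0,1/2]$.

\begin{thm}\label{cantor}
Let $0<\alpha<1-\log2/\log3$ and $\delta>0$. There is $\lambda\in\Mult(L^2(\T,d_\Ca^\alpha))$ such that $0\le\lambda_n\le\delta$, $\lambda_n\to0$ as $|n|\to\infty$, and the spectral radius of $T_\lambda$ is at least $1$.
\end{thm}

We construct small symbols whose operators act like a shift for $K$ steps, by induction on $K$. To add a step, we write the starting vector as the image of a measure on $\Ca$ (Lemma~\ref{state}). This measure is very large, so the new step is very weak. We repeat it at many scales in such a way that its effect accumulates on this particular measure, while the effects of all other measures stay bounded (Lemma~\ref{amp}). Finally, we replace measures on $\Ca$ by functions concentrated near $\Ca$.

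\begin{nota}
We work on the line, where the problem is dilation invariant. Let $D$ be the set of nonnegative integers with ternary digits $0$ and $1$. Put $d=\dist(\cdot,D+\Ca)$, so that $d(3x)=3d(x)$. Let $H=L^2(\R,d^\alpha)$, with norm $\|\cdot\|$, and let $\chi_r=1_{\{d\le r\}}$. Let $\mu$ be the Cantor measure on $D+\Ca$, with mass $1$ on each $a+\Ca$. The hypothesis on $\alpha$ says that
$$\theta:=2\cdot3^{\alpha-1}<1,$$
and it makes $d^{-\alpha}$ locally integrable.

For $P=3^p$, the \emph{cells of generation $p$} are $\Delta_a=P^{-1}(a+[-\frac14,\frac34))$, $a\in\Z$. If $a\in D$, then $\mu(\Delta_a)=2^{-p}$ and $d((a+y)/P)=d(y)/P\le1/(4P)$ on $\Delta_a$. On the other cells $d\ge1/(4P)$. Let $\pi_a$ be the probability measure on $\Delta_a$ proportional to $\mu$ if $a\in D$, and to $dx$ otherwise. For a measure $\nu$ put $\E_p\nu=\sum_a\nu(\Delta_a)\pi_a$. Let $\mathcal L_p\subset L^2(\mu)$ consist of the functions constant on these cells.

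Define
$$\|u\|_*^2=\int|u|^2(1+d)^\alpha,\qquad[\nu]^2=\sum_{n\in\Z}(1+d(n))^\alpha\,|\nu|([n,n+1))^2 .$$
By the Cauchy--Schwarz and Young inequalities,
\begin{equation}\label{amal}
[f\,dx]\le C\|f\|,\quad[g\mu]\le C\|g\|_{L^2(\mu)},\quad\|k*\nu\|_*\le C\sup_x\big((1+x^2)|k(x)|\big)\,[\nu].
\end{equation}
In particular, for $\gamma\in C_c^\infty(\R)$ the Fourier multiplier $T_\gamma$ is bounded on $H$, and $g\mapsto T_\gamma(g\mu)$ is bounded from $L^2(\mu)$ to $H$.
\end{nota}

\begin{lem}\label{move}
For $\gamma\in C_c^\infty(\R)$ and any measures $\nu_k$ with $[\nu_k]<\infty$,
$$\sum_k\|T_\gamma(\nu_k-\E_p\nu_k)\|_*^2\le C_\gamma\,3^{-2p}\sup_{|\phi|\le1}\sum_k[\E_p(\phi\nu_k)]^2 .$$
\end{lem}

\begin{proof}
On $\Delta_a$ put $y=Px-a$ and $\phi_n=y^n-\int y^nd\pi_a$, so that $|\phi_n|\le2$. The Taylor expansion of the kernel gives
$$T_\gamma(\nu-\E_p\nu)=\sum_{n\ge1}\frac{(-P)^{-n}}{n!}\,\partial^nT_\gamma\Big(\sum_a(\phi_n\nu)(\Delta_a)\,\delta_{a/P}\Big).$$
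Since $\gamma$ has compact support, \eqref{amal} gives $\|\partial^nT_\gamma\sigma\|_*\le C_\gamma^n[\sigma]$ for every measure $\sigma$. Now use Minkowski's inequality.
\end{proof}

We call $(\gamma,r)$ a \emph{$(K,\eps)$-chain} if $\gamma\in C_c^\infty(\R)$, $r>0$, and
$$0\le\gamma<\eps,\qquad\|T_\gamma\|<1+\eps,\qquad\|\chi_rT_\gamma\|<\eps,\qquad\|T_\gamma^K\chi_r\|>1-\eps,$$
all norms being taken on $H$. Its \emph{copies} $(\gamma(3^{-m}\cdot-\eta),3^{-m}r)$, $m\in\Z$, $\eta\in\R$, are also $(K,\eps)$-chains.

\begin{prop}\label{chain}
There is a $(K,\eps)$-chain for every $K\ge0$ and $\eps>0$.
\end{prop}

For $K=0$ take $\gamma=0$. We now fix a $(K,\eps)$-chain $(\gamma,r)$ with $\eps<1/10$, put $T=T_\gamma$, and construct a $(K+1,7\eps)$-chain.

For $b\ge1$ let $\mathcal V=l^2(D\cap[0,3^b))$ and $M=(3^b-1)/2$. Separating the last $b$ digits of the number of a cell identifies $\mathcal L_s$ unitarily with $l^2(D)\otimes\mathcal V$.

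\begin{lem}\label{state}
After a small change of $\gamma$, there is a constant $A_0$ such that for every large $s$ one can find $0<A\le A_0$, $b>s$, and a unit vector $v\in\mathcal V$ with the following properties.

\noindent{\bf(1)} If $G\in l^2(D)\otimes v\subset\mathcal L_s$ has norm $A$, then
$$\|T(G\mu)\|<1+\eps,\qquad\|(1-\chi_r)T(G\mu)\|<\eps,\qquad\|T^{K+1}(G\mu)\|>1-\eps.$$

\noindent{\bf(2)} There is a positive trigonometric polynomial $\tau$ of degree at most $M$ such that the matrix $Q=(\hat\tau(a-a'))$ on $\mathcal V$ satisfies $0\le Q\le I$ and $\ker(I-Q)=\mathbb Cv$.
\end{lem}

\begin{proof}
(1) The set
$$\mathcal U=\{u\in H:\ \|u\|<1+\eps,\ \|(1-\chi_r)u\|<\eps,\ \|T^Ku\|>1-\eps\}$$
is open and nonempty. So it contains some $u_0$ with $\hat u_0\in C_c^\infty$. Add to $\gamma$ a small nonnegative $C_c^\infty$ function which is positive on $\supp\hat u_0$. All strict inequalities persist, and now $\hat u_0/\gamma\in C_c^\infty$.

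Let $\mathcal J\supset\supp\gamma$ be a compact interval. The transforms $\widehat{g\mu}$, with $g\in\bigcup_s\mathcal L_s$ supported in $\Ca$, are dense in $C^1(\mathcal J)$. Indeed, if a distribution supported in $\mathcal J$ annihilates them, then its Fourier transform is an entire function vanishing on $\Ca$. Approximating $\hat u_0/\gamma$, and using $d(x)\le|x|$, we find $g$ such that $u=T(g\mu)\in\mathcal U$.

Fix any large $s$, so that $g\in\mathcal L_s$, and put $m=(3^s-1)/2$. Let
$$U(z)=\sum_{a\in D,\ a\le m}g(3^{-s}a)z^a,\qquad U^*(z)=z^m\overline{U(1/\bar z)} .$$
After an arbitrarily small change of $g$ we may assume that $\deg U=m$ and that $U,U^*$ are coprime. This is because their resultant is a polynomial in the real and imaginary parts of the coefficients, which does not vanish for $U=1+2z^m$. Put $A=\|g\|_{L^2(\mu)}$.

Let $L=3^{b-s}$ and $Jf(x)=\overline{f(L/2-x)}$. The map $J$ commutes with $T$, since $\gamma$ is real, and the reflection preserves $\mu$ on $[0,L/2]$. Let $v$ be the normalized vector of values of $g+Jg$. The functions $G$ in (1) are
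$$G=2^{-1/2}\sum_{a\in D}t_a(g+Jg)(\cdot-La),\qquad\sum|t_a|^2=1 .$$
For such $G$, the function $T^{j+1}(G\mu)$ is given by the same formula with $T^ju$ in place of $g$. For $a\in D$ and $|x|\le L/4$ we have $d(La+x)=d(La+L/2-x)=d(x)$. Hence, as $b\to\infty$, the three norms in (1) tend to $\|u\|$, $\|(1-\chi_r)u\|$ and $\|T^Ku\|$, uniformly in $(t_a)$. Indeed, for a compactly supported part of the Schwartz function $T^ju$ there is eventually equality. A tail bounded by $\sigma(1+x^2)^{-1}$ contributes $O(\sigma)$, because $d$ vanishes at $La$ and $La+L/2$. So (1) holds for large $b$.

(2) The vector $v$ is proportional to the coefficient vector of $U+z^{M-m}U^*$. The function $\Phi=U^*/U$ is unimodular on $|z|=1$. Let
$$h(z)=2\,\mathrm{Re}\sum_{|n|\le m}\hat\Phi(n)z^{M-m+n}.$$
If $a,a'\in D\cap[0,M]$ and $a-a'\ge M-2m$, then $a'\le m$ and $a\ge M-m$. Therefore the matrix $(\hat h(a-a'))$ has the form $\left(\begin{smallmatrix}0&\Gamma^*\\ \Gamma&0\end{smallmatrix}\right)\oplus0$. Here $\Gamma$ is the compression of multiplication by $\Phi$ to $\mathcal P=\mathrm{span}\{z^a:a\in D,\ a\le m\}$.

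This matrix is a contraction. Its fixed vectors are the pairs $(Y,\Gamma Y)$ with $\|\Gamma Y\|=\|Y\|$, that is, with $YU^*/U\in\mathcal P$. By coprimality and $\deg U=m$, this means $Y\in\mathbb CU$. So $\tau=(1+\sigma h)/(1+\sigma)$ works for small $\sigma>0$.
\end{proof}

\begin{lem}\label{amp}
There are finitely many copies $(\gamma_i,r_i)$ of $(\gamma,r)$ and numbers $c_i>0$ such that, with $T_i=T_{\gamma_i}$, the quantity
$$\sup\Big\{\Big(\sum_ic_i\|X_i(G\mu)\|^2\Big)^{1/2}:\ \|G\|_{L^2(\mu)}=1\Big\}$$
is at most $1+3\eps$ for $X_i=T_i$, at most $3\eps$ for $X_i=(1-\chi_{r_i})T_i$, and at least $1-3\eps$ for $X_i=T_i^{K+1}$.
\end{lem}

\begin{proof}
1. \emph{One scale.} Let $X$ be $T$, $(1-\chi_r)T$ or $T^{K+1}$. Define $B\ge0$ on $\mathcal L_s$ by $\langle BG,G\rangle=A^2\|X(G\mu)\|^2$. Writing $x=3^{-s}(a+y)$ identifies $L^2(\mu)$ with $\mathcal L_s\otimes L^2(\Ca,\mu)$. For $k\in\Z$ we have $\E_s(e_{-3^sk}G\mu)=G_k\mu$, where $G_k\in\mathcal L_s$ is the inner product of $G$ with $e_k$ in the variable $y$.

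Let $\omega_k\ge0$ be summable, and suppose that $\Theta=\sum_k\omega_k\langle\cdot,e_k\rangle e_k\le I$ on $L^2(\Ca,\mu)$. Then $\sum\omega_k\|G_k\|_{L^2(\mu)}^2\le\|G\|_{L^2(\mu)}^2$ for all $G$. So Lemma~\ref{move} gives, for unit vectors $G$,
\begin{equation}\label{scale}
\Big|A\Big(\sum_k\omega_k\|X(e_{-3^sk}G\mu)\|^2\Big)^{1/2}-\langle(B\otimes\Theta)G,G\rangle^{1/2}\Big|\le C_{\gamma,K}A_03^{-s}.
\end{equation}
We fix $s$ so that the right-hand side is at most $\eps$.

2. \emph{Riesz products.} Let $\psi(t)=c\max(0,1-4|t|)$, and let $R$ be the operator on $L^2(\Ca,\mu)$ with kernel $\psi(x-y)$. It is positive and compact, and we choose $c$ so that $\|R\|=1$. Splitting off $l$ blocks of $b$ digits gives $L^2(\Ca,\mu)=\mathcal V^{\otimes l}\otimes L^2(\Ca,\mu)$. We claim that $\Theta=Q^{\otimes l}\otimes R$ is admissible in \eqref{scale}, for every $l\ge0$.

Put $S=3^{lb}$ and
$$\tau_l(z)=\prod_{i=0}^{l-1}\tau(z^{3^{ib}}),\qquad\Psi(t)=2^{lb}\sum_n\hat\tau_l(n)\,\psi(St-n).$$
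Expansions $\sum n_i3^{ib}$ with $|n_i|\le M$ are unique, so $(\hat\tau_l(a-a'))=Q^{\otimes l}$. If $x=(a+x')/S$ and $y=(a'+y')/S$ with $x',y'\in\Ca$, then $|x'-y'|\le1/2$. Thus $\Psi(x-y)=2^{lb}\hat\tau_l(a-a')\psi(x'-y')$, which is the kernel of $Q^{\otimes l}\otimes R$. The function $\Psi$ is supported in $(-\frac12,\frac12)$, and its Fourier coefficients
$$\omega_k=2^{lb}S^{-1}\hat\psi(k/S)\,\tau_l(e^{-2\pi ik/S})$$
are nonnegative and summable. This proves the claim.

3. \emph{Many scales.} Write $L^2(\mu)=l^2(D)\otimes\mathcal V_0\otimes\dots\otimes\mathcal V_{n-1}\otimes L^2(\Ca,\mu)$, where the first two factors form $\mathcal L_s$. Let $Q_j$ be $Q$ acting on $\mathcal V_j$. Dilation by $3^{jb}$ is a multiple of a unitary on both $H$ and $L^2(\mu)$. It moves $\mathcal V_j$ to the place of $\mathcal V_0$ and absorbs the earlier factors into $l^2(D)$.

For each $0\le j<n$ apply \eqref{scale}, with $l=n-1-j$, after this dilation. Then take the quadratic mean over $j$. We obtain countably many copies and weights $c_i$, the same for the three choices of $X$, such that $(\sum c_i\|X_i(G\mu)\|^2)^{1/2}$ is within $\eps$ of $\langle ZG,G\rangle^{1/2}$ for unit vectors $G$. Here
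$$Z=\frac1n\sum_{j=0}^{n-1}B_j\otimes Q_{j+1}\otimes\dots\otimes Q_{n-1}\otimes R,$$
and $B_j$ is the dilated $B$, acting on $l^2(D)\otimes\mathcal V_0\otimes\dots\otimes\mathcal V_j$.

In the first two cases the form of $B$ is at most $\zeta^2$ on $l^2(D)\otimes v$, with $\zeta=1+\eps$ and $\zeta=\eps$ respectively. By Lemma~\ref{state}(2), $B\le(\zeta+\eps/2)^2I+C(I-Q)$, where $C$ does not depend on $n$. The contributions of $I-Q$ telescope:
$$\sum_j(I-Q_j)Q_{j+1}\cdots Q_{n-1}=I-Q_0\cdots Q_{n-1}\le I .$$
Hence $\|Z\|\le(\zeta+\eps/2)^2+C/n\le(\zeta+\eps)^2$ for large $n$.

In the third case take $G=t\otimes v^{\otimes n}\otimes\varrho$, with unit vectors $t,\varrho$ and $R\varrho=\varrho$. Then $\langle ZG,G\rangle\ge(1-\eps)^2$. It remains to keep a sufficiently large finite set of indices $i$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{chain}]
Fix the data of Lemma~\ref{amp} and put $c=\sum c_i$. Let $p\to\infty$, $P=3^p$ and $r'=1/(4P)$. We shall choose $N$ and indices $i(k)$ so that
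$$\lambda=\sum_{k=0}^{N-1}\gamma_{i(k)}(\cdot-Pk)$$
and $r'$ form a $(K+1,7\eps)$-chain. For large $p$ the terms have disjoint supports, so $0\le\lambda<\eps$.

1. \emph{The choice.} Let $H_0=L^2([-\frac14,\frac34),d^\alpha)$. The vector $v_k=e_kd^{-\alpha}\in H_0$ represents the $k$-th Fourier coefficient, and its norm does not depend on $k$. Put $V=\sum_{k<N}\langle\cdot,v_k\rangle v_k$ and $\Lambda_N=\|V\|$. The increments of $\Lambda_N$ are bounded. Testing on the indicator of $[0,1/(10N)]$ gives $\Lambda_N\ge N^\alpha/C$. As $\theta<1$, we can choose $N=N(p)\to\infty$ with $\theta^p\Lambda_N\to c$.

Choose the $i(k)$ independently, with probabilities $c_i/c$, and let $V_i$ be the part of the sum $V$ over $i(k)=i$. We use the matrix Bernstein inequality \cite[Theorem 1.4]{Tro2012}: independent centered Hermitian $N\times N$ matrices $Y_k$ with $\|Y_k\|\le\varkappa$ satisfy
$$\mathrm{Prob}\Big\{\Big\|\sum Y_k\Big\|\ge t\Big\}\le2N\exp\Big(\frac{-t^2/2}{\sigma^2+\varkappa t/3}\Big),\qquad\sigma^2=\Big\|\sum\mathbf E\,Y_k^2\Big\| .$$
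Here $\varkappa\le C$ and $\sigma^2\le C\Lambda_N$. Taking $t=\Lambda_N^{3/4}$, we find indices such that
\begin{equation}\label{color}
\theta^p\|V_i-(c_i/c)V\|\to0\quad\text{for every }i .
\end{equation}

2. \emph{Two scales.} Let $f\in H$, $f'=(1-\chi_{r'})f$ and $f''=\chi_{r'}f$. Thus $f''$ is the part of $f$ on the cells $\Delta_a$ with $a\in D$. Write
$$\E_p(e_{-Pk}f'dx)=f_k\,dx,\qquad\E_p(e_{-Pk}f''dx)=g_k\mu .$$

By Bessel's inequality, $\sum_k|f_k|^2$ is bounded on each cell by the mean of $|f'|^2$. On the cells contained in $\{d\ge P^{-1/2}\}$, the function $d$ is constant up to a factor $1+o(1)$. On the other cells with $a\notin D$ it is constant up to a factor $5$. The integral of $d^{-\alpha}$ over these other cells, within any unit interval, tends to $0$ uniformly. So they contribute $o(1)\|f'\|^2$ to $\sum_k[f_kdx]^2$. By \eqref{amal}, for $X_i=T_i$ and for $X_i=\chi_{r_i}T_i$,
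\begin{equation}\label{shallow}
\sum_k\|X_{i(k)}f_k\|^2\le\big(\max_i\|X_i\|+o(1)\big)^2\|f'\|^2 .
\end{equation}

Next, the formula $F(x,y)=(2^pP^{-1-\alpha})^{1/2}f''((a+y)/P)$, $x\in\Delta_a$, identifies $\chi_{r'}H$ unitarily with $\mathcal L_p\otimes H_0$, and $g_k=\theta^{p/2}\langle F,v_k\rangle_{H_0}$. Let $X_i$ be as in Lemma~\ref{amp}, and define $O_i\ge0$ on $L^2(\mu)$ by $\langle O_iG,G\rangle=\|X_i(G\mu)\|^2$. By \eqref{color},
\begin{equation}\label{deep}
\begin{aligned}
\sum_k\|X_{i(k)}(g_k\mu)\|^2&=\theta^p\sum_i\langle(O_i\otimes V_i)F,F\rangle\\
&=\Big\langle\Big(\sum_ic_iO_i\otimes\frac{\theta^pV}c\Big)F,F\Big\rangle+o(1)\|f''\|^2 .
\end{aligned}
\end{equation}
The spaces $\mathcal L_p$ increase to a dense subspace of $L^2(\mu)$. So the norm of this form tends to $\|\sum c_iO_i\|$, the square of the quantity in Lemma~\ref{amp}.

We have also shown that $\sum_{k<N}[\E_p(e_{-Pk}f\,dx)]^2\le C\|f\|^2$ for all $f\in H$. Let $j\in\{1,K+1\}$ and $u_k=T_{i(k)}^j(e_{-Pk}f)$. Lemma~\ref{move} and \eqref{amal} give
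\begin{equation}\label{uk}
\sum_k\|u_k-T_{i(k)}^j(f_k\,dx+g_k\mu)\|^2=o(1)\|f\|^2,\qquad\sum_k\|u_k\|_*^2\le C\|f\|^2 .
\end{equation}

3. \emph{Conclusion.} We have $T_\lambda^jf=\sum_ke_{Pk}u_k$, and the spectra of the $u_k$ lie in a fixed interval. Convolving the H\"older function $d^\alpha$ with a Schwartz function gives a function with spectrum in $[-P/2,P/2]$ which differs from $d^\alpha$ by $O(P^{-\alpha})$ uniformly. For large $p$, the terms $e_{Pk}u_k$ are orthogonal with respect to this function, and also in $L^2(dx)$. Hence
$$\|T_\lambda^jf\|^2=\sum_k\|u_k\|^2+o(1)\|f\|^2,\qquad\|T_\lambda f\|_{L^2(dx)}\le C\|f\| .$$
The second relation gives $\|\chi_{r'}T_\lambda\|\to0$. The first, with \eqref{deep} and \eqref{uk}, gives $\|T_\lambda^{K+1}\chi_{r'}\|\ge1-3\eps-o(1)$.

To bound $\|T_\lambda\|$, split $f$ into $f'$ and $f''$, and split each $u_k$ by means of $1-\chi_{r_{i(k)}}$ and $\chi_{r_{i(k)}}$. By \eqref{shallow}--\eqref{uk}, the four blocks of the map $f\mapsto(u_k)$ have norms at most
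$$\begin{pmatrix}1+\eps&3\eps\\ \eps&1+3\eps\end{pmatrix}+o(1).$$
So $\|T_\lambda\|\le1+6\eps+o(1)$, and the induction is complete.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{cantor}]
For $K\ge1$ take a $(K,\eps)$-chain with $\eps<\delta/K$ and $(1-\eps)(1+\eps)^{-K}>1/2$. Then $\|T_\gamma\|<2$, and some $f\in C_c^\infty(\R)$ satisfies $\|T_\gamma^jf\|>\|f\|/2$ for all $j\le K$.

Multiply the kernel of $T_\gamma$ by $\varphi(x/L)$, where $\varphi\in C_c^\infty$, $\varphi(0)=1$ and $\hat\varphi\ge0$. For large $L$ these inequalities persist, by \eqref{amal}, and the new symbol is a Schwartz function with values in $[0,\eps]$. After a triadic dilation, $f$ is supported in $[-\frac18,\frac18]$ and the kernel in $[-\frac1{8K},\frac1{8K}]$.

Identify $\T$ with $[-\frac14,\frac34)$, where $d=d_\Ca$. On functions supported in $\{d_\Ca\le\frac18\}$, convolution with this kernel is the same on $\T$ as on $\R$. On functions supported in the complement, its norm on $L^2(\T,d_\Ca^\alpha)$ is at most $2\eps$, by the unweighted bound. The symbol decays rapidly and $d_\Ca^{-\alpha}\in L^1(\T)$, so truncating the symbol changes the operator arbitrarily little.

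We obtain multipliers $T_K$ of $L^2(\T,d_\Ca^\alpha)$ with finitely supported symbols $0\le\lambda^{(K)}\le\delta/K$, such that $\|T_K\|\le4$ and $\|T_K^j\|\ge1/2$ for $j\le K$. Lemma~\ref{glue} produces a multiplier $\lambda$ with $0\le\lambda_n\le\delta$, $\lambda_n\to0$, and $\|T_\lambda^j\|\ge1/2$ for all $j$.
\end{proof}

\begin{com}
{\bf(1)} The multiplier is real, so by duality Theorem~\ref{cantor} holds for $d_\Ca^{-\alpha}$ as well. Thus the SLP fails for every nonconstant power of $d_\Ca$ which belongs to $(A_2)$.

{\bf(2)} By Theorem~\ref{porous}, the spectrum of this multiplier on $L^2(d_\Ca^\beta)$ is $\{0\}\cup\{\lambda_n\}\subset[0,\delta]$ for all $0\le\beta<\alpha$. At $\beta=\alpha$ the spectral radius jumps to at least $1$. None of the new spectral points is an eigenvalue or a semi-Fredholm point.
\end{com}

\end{document}
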